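# SHARP LIPSCHITZ ESTIMATES FOR $\bar\partial_{\mathbf M}$ ON A $q$-PSEUDOCONCAVE CR MANIFOLD VIA THE WAVE EQUATION

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We give a short proof of Polyakov's theorem that a compact $q$-pseudoconcave CR manifold admits a $\bar\partial_{\mathbf M}$-homotopy formula with a gain of one unit in the anisotropic Lipschitz scale. The estimate is deduced from an $L^2$ inequality, finite propagation speed and Taylor's formula.

## 1. INTRODUCTION.

Let $\mathbf M$ be a compact generic $C^\infty$ CR submanifold of real codimension $m\ge1$ in an $n$-dimensional complex manifold, and put $\nu=n-m$. We write $T'(\mathbf M)$ and $T''(\mathbf M)$ for its bundles of $(1,0)$ and $(0,1)$ vectors, and $T^c(\mathbf M)\subset T(\mathbf M)$ for the complex tangent bundle, which has real rank $2\nu$. Vector fields with values in $T^c(\mathbf M)$ or its complexification are called *horizontal*. Forms of type $(0,r)$ are sections of $E_r=\Lambda^rT''(\mathbf M)^*$, and $\bar\partial=\bar\partial_{\mathbf M}$. A hermitian metric is fixed throughout.

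A real covector $\xi\neq0$ is *characteristic* if it annihilates $T^c(\mathbf M)$. The Levi form in the direction $\xi$ is the hermitian form $L\mapsto\sqrt{-1}\,\xi([\bar L,L])$ on $T'(\mathbf M)$. The manifold is *$q$-pseudoconcave* if this form has at least $q\ge 1$ negative eigenvalues for every characteristic $\xi$.

We use the function spaces of [P]. With $\Lambda^\beta$ denoting the ordinary Hölder spaces, set, for $0<\beta<2$, $\beta\ne1$,
$$\|h\|_{\Gamma^\beta}=\|h\|_{\Lambda^{\beta/2}(\mathbf M)}+\sup_\gamma\|h\circ\gamma\|_{\Lambda^\beta([0,1])},$$
where $\gamma:[0,1]\to\mathbf M$ runs over the curves with
$$\gamma'\in T^c(\mathbf M),\qquad|\gamma'|\le1,\qquad|\gamma''|\le1.\tag{1}$$
For $a=p+\alpha$, with $p\ge0$ an integer and $0<\alpha<1$, the space $\Pi^a$ has the norm
$$\|h\|_{\Pi^a}=\sup_{j+2k\le p}\|X_1\cdots X_jY_1\cdots Y_kh\|_{\Gamma^\alpha}+\sup_{j+2k\le p-1}\|X_1\cdots X_jY_1\cdots Y_kh\|_{\Gamma^{1+\alpha}}.\tag{2}$$
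Here the $X_i$ are horizontal and the $Y_i$ are arbitrary tangent fields. They range over the unit ball of $C^{p+1}$ in the first supremum, and of $C^p$ in the second. The derivatives in (2) are continuous, so they may be read either as distributions or as derivatives along flows. A form lies in $\Pi^a_{(0,r)}(\mathbf M)$ if its coefficients in smooth local frames lie in $\Pi^a$. By Leibniz' rule the choice of frames does not matter.

Our purpose is to prove the following statement.

**Theorem 1.** *Let $\mathbf M$ be compact and $q$-pseudoconcave. There are linear operators $\mathbf R_1,\dots,\mathbf R_q$ and $\mathbf H_1,\dots,\mathbf H_{q-1}$ such that, for every nonintegral $a>0$,*
$$\mathbf R_r:\Pi^a_{(0,r)}(\mathbf M)\to\Pi^{a+1}_{(0,r-1)}(\mathbf M)\ \text{ is bounded},\qquad\mathbf H_r:\Pi^a_{(0,r)}(\mathbf M)\to\Pi^a_{(0,r)}(\mathbf M)\ \text{ is compact},$$
*and for $1\le r\le q-1$ and $f\in C^\infty_{(0,r)}(\mathbf M)$*
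$$f=\bar\partial_{\mathbf M}\mathbf R_r(f)+\mathbf R_{r+1}(\bar\partial_{\mathbf M}f)+\mathbf H_r(f).\tag{3}$$

This contains the main theorem of Polyakov [P], who assumes in addition that $a>1$ and that $\mathbf M$ is *regular* $q$-pseudoconcave. Estimates of this kind go back to Folland and Stein [FS] for hypersurfaces. In higher codimension the $L^2$ theory was begun by Naruki [Na], and the method of integral formulas by Henkin and Airapetjan [AH].

The two extra assumptions are already known to be unnecessary. Laurent-Thiébaut [L] obtained sharp anisotropic homotopy formulas without them, using the kernels of [BL] and the globalization of [LL]. Shaw and Wang [SW1], [SW2] developed the $L^2$ theory of the Kohn Laplacian in any codimension, and obtained sharp Hölder estimates by scaling in Campanato spaces. As noted in [L], the homotopy formula of [SW1] covers $r\le q-2$. General theories of maximally subelliptic operators are given in [St2] and [AMY].

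What we offer is a shorter proof. We write $\mathbf R_r$ as an integral over $\delta$ of operators that see their argument only on a box of size $\delta\times\delta^2$. On such a box the $L^2$ theory gives a sup norm bound, and subtracting a Taylor polynomial gives the factor $\delta^a$. No barrier function, parametrix, model group, Carnot–Carathéodory geometry or Campanato iteration is needed. We assume only textbook facts: the classical pseudodifferential calculus, elliptic regularity, and the inequalities of Gårding and Sobolev (see [T]).

Several of the ideas are borrowed. Lemmas 2.1 and 2.2 are known results (cf. [SW1]), which we reprove. The first proof uses a matrix-weighted integration by parts, as in [HR], and the second uses the elliptic regularization of [KN]. Localizing functions of an operator by the wave equation is due to Cheeger, Gromov and Taylor [CGT]; see also [M] and [Si]. Spectral decompositions of Lipschitz spaces are standard (see [KP]). The closest work in method is Street [St1], who combines finite propagation speed with a scaled Sobolev estimate for the Kohn Laplacian on boundaries in $\mathbb C^2$. There the scaled estimate is drawn from the singular integral theory of the fundamental solution. Here it comes from the commutator induction of Lemma 3.2.

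## 2. Construction of $\mathbf R_r$ and $\mathbf H_r$.

We denote by $(\cdot,\cdot)$ and $\|\cdot\|$ the $L^2$ product and norm, by $\|\cdot\|_s$ the ordinary Sobolev norms, and by $\nabla$ a fixed connection on each bundle. Stars denote formal adjoints. The constants in $\lesssim$ never depend on the form being estimated, nor on the parameters $\epsilon,\delta,z$ introduced below. Put
$$D=\bar\partial+\bar\partial^*,\qquad\Box=D^2=\bar\partial\bar\partial^*+\bar\partial^*\bar\partial.$$
The operator $\Box$ commutes with $\bar\partial$ and $\bar\partial^*$, and $(\Box u,u)=\|Du\|^2=\|\bar\partial u\|^2+\|\bar\partial^*u\|^2$.

Let $Z_1,\dots,Z_\nu$ be a local orthonormal frame of $T''(\mathbf M)$, acting on the coefficients of forms written in the dual frame. Let $W_j$ be exterior multiplication by the $j$-th dual covector. Then $\bar\partial=\sum W_jZ_j$ up to order zero, and $W_k^*W_j+W_jW_k^*=\delta_{jk}$. Hence
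$$\Box=\sum_jZ_j^*Z_j+\sum_{j,k}W_jW_k^*\,[Z_j,Z_k^*]+\cdots,\tag{4}$$
where the dots stand for a combination of $Z_j$, $Z_j^*$ and $1$ with smooth matrix coefficients.

We use Gårding's inequality in the following form. If a classical pseudodifferential operator $P$ of order $d$ has a positive definite principal symbol, then
$$\operatorname{Re}(Pv,v)\ge c\|v\|^2_{d/2}-C\|v\|^2_{(d-1)/2}$$
for $v$ supported in a fixed compact set, with $c>0$.

**Lemma 2.1.** *Let $0\le r\le q-1$ and let $X$ be a smooth horizontal field. Then for $u\in C^\infty_{(0,r)}(\mathbf M)$*
$$\|u\|_{1/2}+\|\nabla_Xu\|\lesssim\|Du\|+\|u\|.\tag{5}$$

**Proof.** By a partition of unity we may assume that $u$ is supported in a fixed compact part of a patch where (4) holds. Write $Zu=(Z_ju)_j$ and $Z^*u=(Z_j^*u)_j$, and let $\equiv$ denote equality up to
$$O\big(\|u\|\,(\|u\|+\|Zu\|+\|Z^*u\|)\big).$$
Since $\|v\|_{-1/2}^2\lesssim\|v\|_{-1}\|v\|$, we have
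$$\|Zu\|_{-1/2}^2\equiv0,\qquad\|Z^*u\|^2_{-1/2}\equiv0.\tag{6}$$

The principal symbols $\ell_{jk}(\xi)=-\sqrt{-1}\,\xi([Z_j,\bar Z_k])$ of $[Z_j,Z_k^*]$ form a hermitian matrix $\ell$. For characteristic $\xi$ it represents the Levi form in the direction $-\xi$. Its eigenvalues $\lambda_1\le\dots\le\lambda_\nu$ then satisfy $\lambda_q<0$. For a large constant $K_1$ put
$$b=\big(I+e^{K_1\ell/|\xi|}\big)^{-1},\qquad\text{so that}\quad0<b<I,$$
and let $B=(B_{jk})$ be a matrix of operators of order zero with principal symbol $b$. Commutators of the $B_{jk}$ with vector fields have order zero, so integration by parts gives
$$(BZu,Zu)=\sum_{j,k}(B_{kj}Z_ju,Z_ku)\equiv\sum_{j,k}(B_{kj}Z_k^*u,Z_j^*u)-\sum_{j,k}(B_{kj}[Z_j,Z_k^*]u,u).$$
We insert this in (4) and add the term $K_2\|Zu\|^2_{-1/2}\equiv0$. With $B^t=(B_{kj})$, the result is
$$\|Du\|^2\equiv((I-B)Zu,Zu)+(B^tZ^*u,Z^*u)+(Su,u),\tag{7}$$
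where $S$ has order one and principal symbol
$$\Big(\sum_{j,k}\ell_{jk}W_jW_k^*-\operatorname{tr}(b\ell)\Big)+K_2|\xi|^{-1}\sum_j|\xi(Z_j)|^2.\tag{8}$$

We claim that (8) is positive definite for suitable $K_1,K_2$. Let $|\xi|=1$ and write $\lambda^-=\max(-\lambda,0)$. The least eigenvalue of $\sum\ell_{jk}W_jW_k^*$ on $E_r$ is $\lambda_1+\dots+\lambda_r$, and
$$-\operatorname{tr}(b\ell)=\sum_j\Big(\lambda_j^--\frac{|\lambda_j|}{1+e^{K_1|\lambda_j|}}\Big)\ge\sum_j\lambda_j^--\frac{\nu}{K_1}.$$
As $r<q$, the bracket in (8) is at least $\lambda_q^--\nu/K_1$. For large $K_1$ it is therefore positive on the compact set of characteristic unit covectors, and hence near that set. Away from that set $\sum|\xi(Z_j)|^2$ is bounded below, so a large $K_2$ proves the claim.

Gårding's inequality now applies to all three terms of (7). In view of (6),
$$\|Zu\|^2+\|Z^*u\|^2+\|u\|_{1/2}^2\lesssim\|Du\|^2+\|u\|\,(\|u\|+\|Zu\|+\|Z^*u\|).$$
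This gives (5), because $\nabla_X$ is a combination of $Z_j$, $Z_j^*$ and $1$. $\square$

**Lemma 2.2.** *Let $0\le r\le q-1$. Then $L^2_{(0,r)}(\mathbf M)$ has an orthonormal basis of smooth forms $e_i$ with $\Box e_i=\mu_i^2e_i$ and $0\le\mu_i\to\infty$. For smooth $u$ and $k=0,1,\dots$,*
$$\|u\|_k\lesssim\|(1+\Box)^ku\|.\tag{9}$$

**Proof.** For $0\le\epsilon\le1$ put $D_\epsilon u=(Du,\epsilon\nabla u)$ and $\Box_\epsilon=D_\epsilon^*D_\epsilon=\Box+\epsilon^2\nabla^*\nabla$. Let $s\ge0$ and $\sigma=s+\frac12$, and let $A=(1+\nabla^*\nabla)^{\sigma/2}$ on each bundle, so that we may take $\|v\|_\sigma=\|Av\|$. Since $A$ has a scalar principal symbol, $[A,D_\epsilon]$ and $[A^2,D_\epsilon]$ have orders $\sigma$ and $2\sigma$, uniformly in $\epsilon$. Thus
$$\|D_\epsilon u\|_\sigma^2=(\Box_\epsilon u,A^2u)+(D_\epsilon u,[A^2,D_\epsilon]u)\lesssim\|\Box_\epsilon u\|_s\|u\|_{s+1}+\|D_\epsilon u\|_\sigma\|u\|_\sigma.$$
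Also, (5) applied to $Au$ gives $\|u\|_{s+1}\lesssim\|D_\epsilon u\|_\sigma+\|u\|_\sigma$. Together these yield $\|u\|_{s+1}\lesssim\|\Box_\epsilon u\|_s+\|u\|_\sigma$. Interpolating $\|u\|_\sigma$ between $\|u\|_{s+1}$ and $\|u\|\le\|(1+\Box_\epsilon)u\|$, we get
$$\|u\|_{s+1}\lesssim\|(1+\Box_\epsilon)u\|_s.\tag{10}$$
The case $\epsilon=0$ implies (9).

For $\epsilon>0$ the operator $1+\Box_\epsilon$ is elliptic and positive, so $(1+\Box_\epsilon)u_\epsilon=f$ has a smooth solution for every smooth $f$. By (10), along some sequence $\epsilon\to0$ the $u_\epsilon$ converge in $C^\infty$. Hence $1+\Box$ is bijective on $C^\infty_{(0,r)}(\mathbf M)$. By (10) its inverse extends to an operator that gains one derivative in each Sobolev space of order $s\ge0$. On $L^2$ this operator is compact and self-adjoint, with dense range. Its eigenforms are smooth by iteration, and they give the required basis. $\square$

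In degrees at most $q-1$ we can now define
$$\Psi(\sqrt\Box)u=\sum_i\Psi(\mu_i)(u,e_i)e_i$$
for real functions $\Psi$. By (9) the eigenform expansion of a smooth form converges in $C^\infty$, and $\Psi(\sqrt\Box)$ preserves $C^\infty$ if $\Psi$ has polynomial growth on the spectrum $\{\mu_i\}$. Since $\|\bar\partial u\|\le\|\sqrt\Box\,u\|$, duality gives, for $f$ of degree $1\le r\le q$,
$$\|\Psi(\sqrt\Box)\bar\partial^*f\|\le\sup_i\mu_i|\Psi(\mu_i)|\cdot\|f\|.\tag{11}$$
When the supremum is finite, we use (11) to extend $\Psi(\sqrt\Box)\bar\partial^*$ to all $f\in L^2$. If $\Psi$ decreases rapidly on the spectrum, (9) and (11) show that this extension maps $L^2$ continuously into $C^\infty$.

Let $\mathbf H_r$ be the orthogonal projection onto $\ker\Box$ in degree $r\le q-1$. Let $\mathcal G_r=\Psi(\sqrt\Box)$, with $\Psi(0)=0$ and $\Psi(\mu)=\mu^{-2}$ for $\mu>0$. We define
$$\mathbf R_r=\mathcal G_{r-1}\bar\partial^*,\qquad1\le r\le q.$$
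With the factors in this order, $\Box$ is never inverted in degree $q$, where (5) may fail.

**Proposition 2.3.** *Equality (3) holds for $1\le r\le q-1$ and all $f\in C^\infty_{(0,r)}(\mathbf M)$.*

**Proof.** The operator $\bar\partial$ maps each eigenspace of $\Box$ into the eigenspace with the same eigenvalue in the next degree. Hence $\bar\partial\mathcal G_{r-1}=\mathcal G_r\bar\partial$ on smooth forms, and
$$\bar\partial\mathbf R_rf+\mathbf R_{r+1}\bar\partial f=\mathcal G_r(\bar\partial\bar\partial^*+\bar\partial^*\bar\partial)f=f-\mathbf H_rf.\qquad\square$$

## 3. Boundedness of $\mathbf R_r$.

Fix $1\le r\le q$. This section is devoted to the following estimate.

**Proposition 3.1.** *If $a>0$ is not an integer and $f\in\Pi^a_{(0,r)}(\mathbf M)$, then*
$$\|\mathbf R_rf\|_{\Pi^{a+1}}\lesssim\|f\|_{\Pi^a}.$$

Let $\mathcal P^{j,k}$ be the space of operators on $E_{r-1}$ spanned by products, in any order, of

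- smooth bundle endomorphisms,
- at most $j$ factors $\nabla_X$ with $X$ smooth and horizontal,
- at most $k$ further factors $\nabla_Y$ with $Y$ an arbitrary smooth field.

Thus $\mathcal P^{0,k}$ consists of all differential operators of order at most $k$, and $\mathcal P^{j+1,k}\subset\mathcal P^{j,k+1}$.

**Lemma 3.2.** *For $P\in\mathcal P^{j,k}$, $0<\delta\le1$ and $u\in C^\infty_{(0,r-1)}(\mathbf M)$,*
$$\delta^{j+2k}\|Pu\|\lesssim\|(1+\delta^2\Box)^{j+k}u\|.$$

**Proof.** The commutator of $\nabla_X$ with an endomorphism is an endomorphism, and $[\nabla_X,\nabla_Y]\in\mathcal P^{0,1}$. This has two consequences.

First, we can move the leftmost horizontal factor of a product to the front. So $\mathcal P^{j+1,k}$ is spanned by $\mathcal P^{j,k}$ and the operators $\nabla_XP$ with $X$ horizontal and $P\in\mathcal P^{j,k}$.

Second, for such $X$ and $P$ we have $[\nabla_X,P]\in\mathcal P^{j,k}+\mathcal P^{j-1,k+1}$, the last summand being absent if $j=0$. Hence $[\nabla_X^2,P]\in\mathcal P^{j,k+1}$. By (4) and a partition of unity, $\Box$ differs by an element of $\mathcal P^{0,1}$ from a finite sum $-\sum\nabla_X^2$ with horizontal fields $X$. Therefore
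$$[\Box,P]\in\mathcal P^{j,k+1}.\tag{12}$$

We now use induction on $j$, for all $k$ at once. The case $j=0$ follows from (9), since $\delta^2(1+\mu^2)\le1+\delta^2\mu^2$. By (5),
$$\delta\|\nabla_Xv\|\lesssim\delta\|\Box v\|^{1/2}\|v\|^{1/2}+\delta\|v\|\lesssim\delta^2\|\Box v\|+\|v\|.$$
Taking $v=Pu$ with $P\in\mathcal P^{j,k}$, we obtain
$$\delta^{j+1+2k}\|\nabla_XPu\|\lesssim\delta^{j+2k}\|P(\delta^2\Box u)\|+\delta^{j+2(k+1)}\|[\Box,P]u\|+\delta^{j+2k}\|Pu\|.$$
By (12) and the induction hypothesis, each term on the right is $\lesssim\|(1+\delta^2\Box)^{j+k+1}u\|$. $\square$

Next we introduce coordinates. Cover $\mathbf M$ by finitely many small compact sets. For each of them choose smooth real fields $X_1,\dots,X_{2\nu},T_1,\dots,T_m$ on $\mathbf M$ that form a frame near the set, with the $X_i$ horizontal. For $z$ in the set, define a chart centered at $z$ by
$$(x,t)\longmapsto\exp(t\cdot T)\exp(x\cdot X)\,z,\qquad x\in\mathbb R^{2\nu},\quad t\in\mathbb R^m,$$
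where $\exp$ denotes the time-one flow. Put
$$\varrho_z=(|x|^4+|t|^2)^{1/4},\qquad V(z,\delta)=\{\varrho_z<\delta\}.$$
For some small $\delta_1\le1$ these charts are defined on $V(z,\delta_1)$, and they and their inverses have derivatives bounded uniformly in $z$. The volume of $V(z,\delta)$ is comparable to $\delta^{2\nu+2m}=\delta^{2n}$, and
$$\partial/\partial x_i=X_i\quad\text{at the origin}.\tag{13}$$

**Lemma 3.3.** *For $P\in\mathcal P^{j,k}$, $0<\delta\le\delta_1$ and $u\in C^\infty_{(0,r-1)}(\mathbf M)$,*
$$\delta^{j+2k}|Pu(z)|\lesssim\delta^{-n}\|(1+\delta^2\Box)^{j+k+n}u\|.$$

**Proof.** Substitute $x=\delta x'$, $t=\delta^2t'$, which turns $V(z,\delta)$ into a fixed domain. Then $\partial/\partial x_i'$ and $\partial/\partial t_i'$ are combinations of the fields $\delta X_l$ and $\delta^2T_l$, with coefficients bounded in $C^\infty$ as functions of $(x',t')$. Indeed, the only coefficients that contain a negative power of $\delta$ have the form $\delta^{-1}g(\delta x',\delta^2t')$, and for these $g(0)=0$ by (13).

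Since $n>\frac12\dim\mathbf M$, Sobolev's inequality in the variables $(x',t')$ gives
$$|v(z)|\lesssim\delta^{-n}\sum_Q\delta^{j'+2k'}\|Qv\|.$$
Here $Q$ runs over the products of $j'$ factors $\nabla_{X_l}$ and $k'$ factors $\nabla_{T_l}$ with $j'+k'\le n$. Take $v=Pu$ and apply Lemma 3.2 to $QP$. $\square$

Let $\mathcal F$ be the class of real even Schwartz functions on $\mathbb R$ whose Fourier transform is supported in $[-1,1]$. The next lemma removes the factor $\delta^{-n}$ by localization.

**Lemma 3.4.** *There are constants $K\ge1$ and $\delta_0>0$, with $K\delta_0\le\delta_1/2$, for which the following holds. If $F\in\mathcal F$, $P\in\mathcal P^{j,k}$, $0<\delta\le\delta_0$, and $f$ is a continuous $(0,r)$-form, then*
$$\delta^{j+2k+1}\big|PF(\delta\sqrt\Box)\bar\partial^*f(z)\big|\lesssim\sup_{V(z,K\delta)}|f|.\tag{14}$$

**Proof.** We have $|\partial_x\varrho_z|\le1$ and $|\partial_t\varrho_z|\le1/\varrho_z$. By (13) the $\partial_t$-components of the $X_i$ are $O(\varrho_z)$, so the functions $X_i\varrho_z$ are bounded. Since $D$ differentiates only horizontally, the endomorphism $[D,\varrho_z]$ has norm at most a constant $c$ on $V(z,\delta_1)\setminus\{z\}$. Put $K=c+2$ and $\delta_0=\delta_1/(2K)$.

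Let $g$ be a smooth $(0,r-1)$-form that vanishes on $V(z,K\delta)$. Then $u(\tau)=\cos(\tau\sqrt\Box)g$ is smooth on $\mathbb R\times\mathbf M$, and $u_{\tau\tau}=-D^2u$. Choose a smooth nonincreasing function $\chi$ equal to $1$ on $(-\infty,(c+1)\delta]$ and to $0$ on $[K\delta,\infty)$. For $0\le\tau\le\delta$ the weight $w=\chi(\varrho_z+c\tau)$, extended by zero, is smooth and equals $1$ on $V(z,\delta)$. The energy
$$\mathcal E(\tau)=\int_{\mathbf M}w\,(|u_\tau|^2+|Du|^2)$$
vanishes at $\tau=0$. Since $|[D,w]|\le c|\chi'|$,
$$\mathcal E'(\tau)=\int_{\mathbf M}c\chi'\,(|u_\tau|^2+|Du|^2)+2\operatorname{Re}\big([D,w]Du,u_\tau\big)\le0.$$
Hence $u_\tau=0$, and so $u=0$, on $V(z,\delta)$ for $0\le\tau\le\delta$. By Fourier inversion,
$$F(\delta\sqrt\Box)g=\frac1\pi\int_0^1\widehat F(\tau)\,u(\delta\tau)\,d\tau=0\quad\text{on }V(z,\delta).$$

It follows that $F(\delta\sqrt\Box)\bar\partial^*f$ vanishes near $z$ whenever $f$ is smooth and vanishes on $V(z,K\delta)$. By density the same holds for $f\in L^2$. On the left of (14) we may therefore replace $f$ by $f_0=\mathbf 1_{V(z,K\delta)}f$. By Lemma 3.3 and (11), that side is
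$$\lesssim\delta^{-n}\sup_{\mu\ge0}\big(\mu(1+\mu^2)^{j+k+n}|F(\mu)|\big)\,\|f_0\|\lesssim\sup_{V(z,K\delta)}|f|.\qquad\square$$

The two remaining lemmas concern only the norm (2).

**Lemma 3.5.** *For $f\in\Pi^a_{(0,r)}(\mathbf M)$ and $z\in\mathbf M$ there is a smooth form $f_z$ on $\mathbf M$ such that*
$$|f-f_z|\lesssim\|f\|_{\Pi^a}\,\varrho_z^a\ \text{ on }V(z,\delta_1/2),\qquad\|f_z\|_{C^l}\lesssim\|f\|_{\Pi^a}\ \text{ for every }l.$$

**Proof.** Let $h$ be a coefficient of $f$, normalized so that $\|h\|_{\Pi^a}\le1$. Write $a=p+\alpha$, $k=\lfloor p/2\rfloor$ and $y=\exp(x\cdot X)z$. By (2), any $k$ derivatives of $h$ lie in $\Gamma^{a-2k}\subset\Lambda^{a/2-k}$. Taylor's formula along the flow of $t\cdot T/|t|$ therefore gives
$$h(\exp(t\cdot T)y)=\sum_{i\le k}\frac1{i!}\,(t\cdot T)^ih(y)+O(|t|^{a/2}).$$
The flow lines of $x\cdot X/|x|$ satisfy (1) after a fixed change of speed. By (2), any $p-2i$ horizontal derivatives of $(t\cdot T/|t|)^ih$ are $\alpha$-Hölder along these lines. So
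$$(t\cdot T)^ih(y)=\sum_{l\le p-2i}\frac1{l!}\,(x\cdot X)^l(t\cdot T)^ih(z)+O(|t|^i|x|^{a-2i}).$$
Thus $h$ differs by $O(\varrho_z^a)$ from a polynomial in $(x,t)$ of degree at most $p$ with bounded coefficients. We obtain $f_z$ by multiplying these polynomials by a fixed cutoff supported in $V(z,\delta_1)$ and equal to $1$ on $V(z,\delta_1/2)$. $\square$

**Lemma 3.6.** *Let $b>0$ be nonintegral. Let $u_\delta$, $0<\delta\le\delta_0$, be a continuous family in $C^\infty_{(0,r-1)}(\mathbf M)$ such that*
$$\sup_{\mathbf M}|Pu_\delta|\le C_P\,\delta^{b-j-2k}\qquad\text{for all }j,k\text{ and all }P\in\mathcal P^{j,k}.\tag{15}$$
*Then $u=\int_0^{\delta_0}u_\delta\,d\delta/\delta$ lies in $\Pi^b_{(0,r-1)}(\mathbf M)$, with norm bounded in terms of finitely many of the constants $C_P$.*

**Proof.** Write $b=p+\alpha$. Let $Q$ be one of the products in (2), and let $\beta\in\{\alpha,1+\alpha\}$ be the corresponding exponent, so that $j+2k\le b-\beta$. Expand its factors in fixed smooth fields, horizontal ones for the horizontal factors. Then $Q$ becomes a combination of fixed smooth products, each with at most $j$ horizontal and $k$ other factors. The coefficients are bounded in $C^2$, because at most $j+k-1$ derivatives fall on the coefficients of any one field.

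Let $v_\delta$ be the result of applying $Q$ to a coefficient of $u_\delta$. By (15), for fixed horizontal fields $X,X'$,
$$|v_\delta|\lesssim\delta^\beta,\qquad|Xv_\delta|\lesssim\delta^{\beta-1},\qquad|XX'v_\delta|+|dv_\delta|\lesssim\delta^{\beta-2}.$$
In particular the integrals converge uniformly, and $v=\int v_\delta\,d\delta/\delta$ is the corresponding derivative of $u$. The velocity of a curve $\gamma$ satisfying (1) is a combination of fixed horizontal fields, with coefficients bounded in $C^1$. Hence
$$|(v_\delta\circ\gamma)^{(i)}|\lesssim\delta^{\beta-i},\qquad i=0,1,2.$$

Splitting the integral at $\delta=\rho^{1/\kappa}$ shows that
$$\int_0^\infty\min(\delta^\eta,\rho\,\delta^{\eta-\kappa})\,\frac{d\delta}\delta\lesssim\rho^{\eta/\kappa}\qquad(0<\eta<\kappa).$$
We apply this with $\rho$ the distance between two points. The choice $(\eta,\kappa)=(\beta,2)$ bounds $v$ in $\Lambda^{\beta/2}(\mathbf M)$. The choice $(\eta,\kappa)=(\alpha,1)$ bounds $v\circ\gamma$ in $\Lambda^\alpha$ when $\beta=\alpha$, and bounds $(v\circ\gamma)'$ in $\Lambda^\alpha$ when $\beta=1+\alpha$. So $\|v\|_{\Gamma^\beta}$ is bounded uniformly in $Q$. $\square$

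**Proof of Proposition 3.1.** Assume $\|f\|_{\Pi^a}\le1$, and fix an integer $N$ with $2N>a$. Take for $\varphi$ the square of the Fourier transform of a nonzero real even function in $C_0^\infty(-\frac12,\frac12)$. Then $\varphi\ge0$, and both $\varphi$ and $F(\mu)=\mu^{2N}\varphi(\mu)$ belong to $\mathcal F$. Normalize $\varphi$ so that $\int_0^\infty\mu F(\mu)\,d\mu=1$, and put
$$u_\delta=\delta^2F(\delta\sqrt\Box)\bar\partial^*f.$$

Given $z$, split $f=(f-f_z)+f_z$ as in Lemma 3.5. Since $f_z$ is smooth and $\Box$ commutes with $\bar\partial^*$,
$$u_\delta=\delta^2F(\delta\sqrt\Box)\bar\partial^*(f-f_z)+\delta^{2+2N}\varphi(\delta\sqrt\Box)\bar\partial^*(\Box^Nf_z).$$
Apply Lemma 3.4 to both terms. For $P\in\mathcal P^{j,k}$ and $\delta\le\delta_0$ this gives
$$\delta^{j+2k}|Pu_\delta(z)|\lesssim\delta\sup_{V(z,K\delta)}|f-f_z|+\delta^{1+2N}\sup_{\mathbf M}|\Box^Nf_z|\lesssim\delta^{a+1}.$$
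This is (15) with $b=a+1$.

The integral $\int_0^\infty\delta^2F(\delta\mu)\,d\delta/\delta$ equals $\mu^{-2}$ for $\mu>0$ and vanishes for $\mu=0$. Comparing coefficients in the basis $\{e_i\}$, we find
$$\mathbf R_rf=\int_0^{\delta_0}u_\delta\,\frac{d\delta}\delta+\Psi(\sqrt\Box)\bar\partial^*f,\qquad\Psi(\mu)=\int_{\delta_0}^\infty\delta F(\delta\mu)\,d\delta.$$
The first term is bounded in $\Pi^{a+1}$ by Lemma 3.6. The function $\Psi$ decreases rapidly on the spectrum, so by (9) and (11) the second term is bounded in every $C^l$. $\square$

## 4. Compactness of $\mathbf H_r$.

**Proposition 4.1.** *For $r\le q-1$ and nonintegral $a>0$, the operator $\mathbf H_r$ is bounded and of finite rank on $\Pi^a_{(0,r)}(\mathbf M)$. In particular it is compact.*

**Proof.** We have $\mathbf H_rf=\sum_{\mu_i=0}(f,e_i)e_i$. By Lemma 2.2 the sum is finite and the $e_i$ are smooth. Finally, $|(f,e_i)|\le\|f\|\lesssim\|f\|_{\Pi^a}$. $\square$

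Propositions 2.3, 3.1 and 4.1 together prove Theorem 1.
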